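\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\Lam{\Lambda}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Bases of real plane waves]{Orthogonal bases of real plane waves and tiling by translations and point reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A\subset\R^d$ will be called cosine spectral if $L^2(A)$ has an orthogonal basis of functions of the form $\cos(2\pi\dotprod{\lam}{x}+\varphi)$. We prove that a convex body in the plane is cosine spectral if and only if it tiles by translations and point reflections. This is the real counterpart of Fuglede's conjecture for planar convex domains. In every dimension we show that a cosine spectral convex body is a polytope, and that a cosine spectral polytope, convex or not, is equidecomposable with a cube by translations and point reflections.
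\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $A\subset\R^d$ is a bounded measurable set of positive measure. One calls $A$ \emph{spectral} when $L^2(A)$ admits an orthogonal basis of exponentials $e_\lam(x)=e^{2\pi i\dotprod{\lam}{x}}$. Fuglede \cite{Fug74} conjectured that the spectral sets are the translational tiles. For general sets this fails \cite{Tao04}, already in the plane \cite{Zha26}. For convex bodies it was proved by Iosevich, Katz and Tao \cite{IKT03} in the plane, and by Lev and Matolcsi \cite{LM22} in all dimensions.

The sine and cosine bases of an interval are orthogonal bases of a different kind. Their elements are \emph{real plane waves}, that is, functions
\begin{equation}\label{wave}
w(x)=\cos(2\pi\dotprod{\lam}{x}+\varphi),\qquad \lam\in\R^d,\ \varphi\in\R .
\end{equation}
We say that $A$ is \emph{cosine spectral} if $L^2(A)$ has an orthogonal basis of real plane waves. The frequencies and the phases are allowed to be arbitrary.

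Real plane waves exist as bases on domains where exponentials do not. A spectral convex body has a center of symmetry \cite{Kol00}. A triangle, however, is half of a parallelogram, and the even part of the Fourier basis of the parallelogram is an orthogonal basis on the triangle. This leads to the real form of Fuglede's problem:

\smallskip
\emph{Is a convex body $A$ cosine spectral if and only if translates of $A$ and of $-A$ can tile the space?}
\smallskip

We do not know of an earlier statement of this question, or of any known obstruction to such bases. The results quoted above do not apply, since orthogonality of two real waves does not produce a zero of the Fourier transform of $\1_A$.

\subsection{}
Our first result answers the question in the plane.

\begin{thm}\label{thm1}
For a convex body $A\subset\R^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is cosine spectral.
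\item[(ii)] The plane can be tiled by translates of $A$ and $-A$.
\item[(iii)] $A$ is a triangle, a quadrilateral, a pentagon with two parallel sides, or a hexagon in which two opposite sides are parallel and of equal length.
\end{enumerate}
\end{thm}

The polygons in (iii) are familiar in tiling theory as the convex polygons satisfying Conway's criterion, see \cite{Sch80}. The new content of the theorem is that no other convex body is cosine spectral. For example, the disk, the regular pentagon and the regular octagon are not.

\subsection{}
In dimensions $d\geq3$ we fall short of a complete answer. We obtain one for centrally symmetric bodies, and necessary conditions in general.

\begin{thm}\label{thm2}
Let $A\subset\R^d$ be a convex body.
\begin{enumerate}
\item[(i)] If $A$ is cosine spectral, then it is a polytope.
\item[(ii)] If $A$ is centrally symmetric, then it is cosine spectral if and only if it tiles by translations.
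\item[(iii)] If $d\geq3$ and $A$ is cosine spectral, then every facet of $A$ which is not parallel to another facet is centrally symmetric, and $A$ has at least one pair of parallel facets.
\end{enumerate}
\end{thm}

Thus a simplex is cosine spectral only for $d\leq2$. Also, the product of two triangles is not cosine spectral, so the property is not preserved by products.

\subsection{}
Our last result does not assume convexity. By a polytope we mean a finite union of $d$-dimensional simplices with disjoint interiors. The Hadwiger functionals $H_\Phi$ are recalled in Section \ref{flags}.

\begin{thm}\label{thm3}
Let $A\subset\R^d$ be a cosine spectral polytope. Then $H_\Phi(A)=0$ for every $r$-flag $\Phi$ such that $1\leq r\leq d-1$ and $d-r$ is even. Moreover, $A$ can be cut into finitely many polytopes which, after translations and point reflections, form a cube.
\end{thm}

For spectral polytopes, Kolountzakis and Papadimitrakis \cite{KP02} proved that $H_\Phi(A)=0$ when $r=d-1$, and Lev and Liu \cite{LL19} proved it for all $r$. The triangle shows that the parity condition in Theorem \ref{thm3} cannot be dropped.

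\subsection{}
We now describe the proofs. In Section \ref{secreal} we move to high frequencies. There a basis of real waves yields large families of functions $\theta_je_{\lam_j}$, $|\theta_j|=1$, whose mutual inner products are purely imaginary. We use these families in two ways.

First, we form two trigonometric polynomials, one with coefficients $1$ and one with coefficients $\theta_j^2$. Their squared moduli give the weights of a fractional tiling by copies of $A$ and of $-A$ (Section \ref{secweak}). This adapts the weak tiling method of \cite{LM22}, where only the first polynomial occurs. The geometric consequences in Sections \ref{secconvex} and \ref{secplane} are also in the spirit of that paper, and of the local analysis of tilings by Venkov \cite{Ven54} and McMullen \cite{McM80}.

Second, we combine the families with the asymptotic formula of \cite{LL19} and the almost periodicity argument of \cite{KP02,LL19}. A nonzero functional of even codimension would force three phases to be nearly perpendicular to one another, which is impossible (Section \ref{sechad}).

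\section{Preliminaries}

\subsection{Notation}
We write $|A|$ for Lebesgue measure, $Q_R=[-R/2,R/2]^d$, and $\widehat f(\xi)=\int f\,\overline{e_\xi}$. The letter $F$ is reserved for $\widehat{\1}_A$. This function is continuous, tends to zero at infinity, and satisfies $F(0)=\int|F|^2=|A|$ and $F(-\xi)=\overline{F(\xi)}$.

\subsection{Real plane waves}
The wave \eqref{wave} equals $\Re(\theta e_\lam)$, where $\theta=e^{i\varphi}$. It is represented by the pair $(\lam,\theta)$ and also by $(-\lam,\overline\theta)$. For two waves $w,w'$ we have
\begin{equation}\label{inner}
\int_A ww'=\tfrac12\Re\big[\theta\,\overline{\theta'}F(\lam'-\lam)\big]+\tfrac12\Re\big[\theta\,\theta'F(-\lam-\lam')\big].
\end{equation}
Cosine spectrality is invariant under invertible affine maps.

A finite family of pairs $(\lam_j,\theta_j)$ will be called \emph{real-orthogonal} if
\begin{equation}\label{ro}
\Re\big[\theta_j\overline{\theta_k}\,F(\lam_k-\lam_j)\big]=0,\qquad j\neq k .
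\end{equation}
The left side exceeds $|A|/2$ when the two pairs are close enough. Hence the number of frequencies of such a family in any unit cube is bounded by a constant depending only on $A$.

\subsection{Bases obtained from tilings}
For a lattice $L$ we denote the dual lattice by $L^*$.

\begin{lem}\label{lemsuff}
Suppose that the sets $A+\ell$, $\ell\in L$, tile $\R^d$, or that for some $c$ they do so together with the sets $c-A+\ell$, $\ell\in L$. Then $A$ is cosine spectral.
\end{lem}

\begin{proof}
In the first case use the basis of sines and cosines of $L^2(\R^d/L)$. In the second case, $L^2(A)$ is identified with the space of $L$-periodic functions satisfying $f(c-x)=f(x)$. This space has the orthogonal basis $\cos(2\pi\dotprod{k}{x-c/2})$, with one $k$ taken from each pair $\pm k\in L^*$.
\end{proof}

\subsection{Flags}\label{flags}
An \emph{$r$-flag} $\Phi$, $1\leq r\leq d-1$, is a chain of linear subspaces $V_r\subset\dots\subset V_d=\R^d$ with $\dim V_j=j$, together with a choice of a positive side of each $V_j$ in $V_{j+1}$.

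Given a polytope $A$, consider the chains of faces $G_r\subset\dots\subset G_d=A$ in which $G_j$ has dimension $j$ and is parallel to $V_j$. Put $\eps_j=1$ if $G_{j+1}$ lies on the positive side of $G_j$, and $\eps_j=-1$ otherwise. The \emph{flag measure} and the \emph{Hadwiger functional} are
\[
\mu_{A,\Phi}=\sum\eps_r\cdots\eps_{d-1}\operatorname{Vol}_r|_{G_r},\qquad H_\Phi(A)=\int d\mu_{A,\Phi},
\]
where the sum is over all such chains. The functional $H_\Phi$ is additive and translation invariant, it vanishes on cubes, and
\begin{equation}\label{homog}
H_\Phi(tA)=t^rH_\Phi(A)\quad(t>0),\qquad H_\Phi(-A)=(-1)^{d-r}H_\Phi(A).
\end{equation}
We shall use two known results.

\begin{thm}[\cite{JT78,Sah79}]\label{thmJT}
Two polytopes with the same volume and the same Hadwiger functionals are equidecomposable by translations.
\end{thm}

\begin{thm}[{\cite[Theorem 4.1]{LL19}}]\label{thmLL}
Let $A$ be a polytope. Let $\Phi$ be the $r$-flag in which $V_j$ is spanned by the first $j$ coordinate vectors, with positive sides $\{x_{j+1}<0\}$. There is $\alpha>0$ with the following property. For each $\eta>0$ there are $\delta,M>0$ such that
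\[
\Big|F(\xi)\prod_{j=r+1}^d(-2\pi i\xi_j)-\widehat\mu_{A,\Phi}(\xi)\Big|<\eta
\]
for all $\xi$ satisfying
\begin{equation}\label{cone}
|\xi_j|\leq\alpha|\xi_{r+1}|\ \ (j\leq r),\qquad|\xi_{r+1}|\geq M,\qquad|\xi_j|\leq2\delta|\xi_{j+1}|\ \ (r<j<d).
\end{equation}
\end{thm}

\section{Real-orthogonal families of large density}\label{secreal}

The goal of this section is the following theorem. It is the only place where the basis itself is used.

\begin{thm}\label{thmreal}
Let $A$ be cosine spectral and let $\eps>0$. For all sufficiently large $R$ there is a real-orthogonal family of at least $(2|A|-\eps)R^d$ pairs whose frequencies lie in $Q_R$.
\end{thm}

Fix an orthogonal basis $w_j=\Re(\theta_je_{\lam_j})$ of $L^2(A)$, with $\theta_j=e^{i\varphi_j}$. Let $\Lam$ be the multiset to which each index $j$ contributes the two points $\pm\lam_j$, carrying the phases $\theta_j$ and $\overline{\theta_j}$ respectively.

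\subsection{}
\begin{lem}\label{lembd}
The number of points of $\Lam$ in a unit cube is uniformly bounded.
\end{lem}

\begin{proof}
For two points in a unit cube far from the origin, the second term of \eqref{inner} is small. Their pairs $(\lam,\theta)$ are then separated by a fixed distance, and this gives the bound for distant cubes.

It remains to show that bounded sets contain finitely many points. Otherwise $\lam_j\to\lam$ and $\theta_j\to\theta$ along an infinite sequence of indices. By orthogonality the limit wave vanishes on $A$, hence identically. So $\lam=0$ and $\cos\varphi_j\to0$. Consider the affine functions
\[
a_j(x)=\cos\varphi_j-2\pi\dotprod{\lam_j}{x}\sin\varphi_j .
\]
In $L^2(A)$ we have $\|w_j-a_j\|=O(|\lam_j|^2)$ and $\|a_j\|\geq c|\lam_j|$. Thus the distance from $w_j/\|w_j\|$ to the space of affine functions tends to zero. An infinite orthonormal sequence cannot approach a finite-dimensional space.
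\end{proof}

\subsection{}
\begin{lem}\label{lemdens}
Let $\eps>0$. If $R$ is large enough, then every translate $Q$ of $Q_R$ which is far enough from the origin contains at least $(2|A|-\eps)R^d$ points of $\Lam$.
\end{lem}

\begin{proof}
Let $0<\kappa<1$. Choose $M$ so that the integral of $|F|^2$ outside $[-M,M]^d$ is less than $\kappa$. By \eqref{inner} and Lemma \ref{lembd}, we have $\|w_j\|^2\geq(1-\kappa)|A|/2$ outside a finite set $J$ of indices.

Let $R>2M+1$. Take $Q$ so distant that it is disjoint from $-Q$, and that for $\eta\in Q$ the indices in $J$ contribute at most $\kappa|A|$ to Parseval's identity for $e_\eta$. Then
\[
\sum_{j\notin J}|\dotprod{e_\eta}{w_j}|^2\geq\tfrac12(1-\kappa)^2|A|^2,\qquad\eta\in Q.
\]
On the other hand $|\dotprod{e_\eta}{w_j}|\leq\frac12|F(\lam_j-\eta)|+\frac12|F(-\lam_j-\eta)|$, and at most one of the points $\pm\lam_j$ lies in $Q$. The triangle inequality in $\ell^2$ gives
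\begin{equation}\label{split}
\frac{(1-\kappa)|A|}{\sqrt2}\leq\frac12\Big(\sum_{\lam\in\Lam\cap Q}|F(\lam-\eta)|^2\Big)^{1/2}+\Big(\sum_{\lam\in\Lam\setminus Q}|F(\lam-\eta)|^2\Big)^{1/2}.
\end{equation}

Let $Q'$ be the cube of side $R-2M$ concentric with $Q$, and let $N$ be the number of points of $\Lam$ in $Q$. The integral over $Q'$ of the first sum in \eqref{split} is at most $N|A|$. The integral of the second sum equals
\[
\int|F(\xi)|^2\,\#\big((\Lam\setminus Q)\cap(Q'+\xi)\big)\,d\xi .
\]
The integrand vanishes on $[-M,M]^d$, so by Lemma \ref{lembd} this is at most $C\kappa R^d$. Taking $L^2(Q')$ norms in \eqref{split}, we obtain
\[
(N|A|)^{1/2}\geq\sqrt2\,(1-\kappa)|A|(R-2M)^{d/2}-2(C\kappa R^d)^{1/2}.
\]
The constant $C$ does not depend on $\kappa$ or $R$. The lemma follows by taking $\kappa$ small and then $R$ large.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thmreal}]
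Fix $R$ as in Lemma \ref{lemdens}, and let $\tau_n\to\infty$ in $\R^d$. Select $N=\lceil(2|A|-\eps)R^d\rceil$ points of $\Lam$ in $Q_R+\tau_n$, together with their phases. For large $n$ they represent distinct basis elements. Subtract $\tau_n$ from the frequencies, and pass to a subsequence along which all $N$ pairs converge. The first term in \eqref{inner} is unchanged by the subtraction, and the second term tends to zero. So the limit family satisfies \eqref{ro}.
\end{proof}

\section{Weak tiling by a set and its reflection}\label{secweak}

In this section we convert real-orthogonal families into a fractional tiling in which one copy of $A$ has full weight.

\begin{thm}\label{thmweak}
If $A$ is cosine spectral, then there are positive, locally finite measures $\mu,\nu$ on $\R^d$ such that
\begin{equation}\label{weak}
\1_A*\mu+\1_{-A}*\nu=1\ \text{ a.e.},\qquad\mu(\{0\})=1 .
\end{equation}
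\end{thm}

\subsection{}
Let $(\lam_j,\theta_j)$, $1\leq j\leq N$, be a real-orthogonal family, and define
\[
p=\sum_je_{\lam_j},\qquad q=\sum_j\theta_j^2e_{\lam_j}.
\]

\begin{lem}\label{lempq}
We have $\1_A*|p|^2+\1_{-A}*|q|^2=2|A|N$.
\end{lem}

\begin{proof}
Write $\xi=\lam_j-\lam_k$ and $z=\theta_j\overline{\theta_k}$. The left side is the sum over all $j,k$ of
\[
\big(F(\xi)+z^2\,\overline{F(\xi)}\big)e_\xi=2z\Re\big[z\,\overline{F(\xi)}\big]e_\xi .
\]
By \eqref{ro} this term is zero for $j\neq k$. For $j=k$ it is $2|A|$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thmweak}]
Theorem \ref{thmreal} provides families of $N_n$ pairs with frequencies in $Q_{R_n}$, where $R_n\to\infty$ and $\liminf N_n/R_n^d\geq2|A|$. Let $p_n,q_n$ be the corresponding polynomials, and set
\[
d\mu_n=\frac{|p_n|^2\,dx}{2|A|N_n},\qquad d\nu_n=\frac{|q_n|^2\,dx}{2|A|N_n}.
\]
By Lemma \ref{lempq}, $\1_A*\mu_n+\1_{-A}*\nu_n=1$. The function $\1_A*\1_{-A}$ is continuous and positive at the origin, and its convolution with $\mu_n$ or $\nu_n$ is at most $|A|$. So these measures are uniformly bounded on compact sets. Along a subsequence they converge vaguely to measures $\mu,\nu$. Testing against continuous functions of compact support gives the first assertion of \eqref{weak}. In particular $\mu(\{0\})\leq1$.

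For the opposite inequality, fix $\eps>0$ and a closed ball $B$ centered at the origin. Choose a Schwartz function $k$ with $\widehat k=1$ on $Q_1$ and $\int|k|^2\leq1+\eps$. Put $k_n(x)=R_n^dk(R_nx)$. Then $\int p_nk_n=N_n$. Since $|p_n|\leq N_n$, the part of this integral outside $B$ is $o(N_n)$. By the Cauchy--Schwarz inequality,
\[
(1-o(1))N_n^2\leq(1+\eps)R_n^d\int_B|p_n|^2 .
\]
Hence $\mu(B)\geq\limsup\mu_n(B)\geq(1+\eps)^{-1}$. As $B$ and $\eps$ are arbitrary, $\mu(\{0\})=1$.
\end{proof}

\subsection{}\label{tiles}
For a convex body $A$ we restate \eqref{weak} as follows. Call any translate of $A$ or of $-A$ a \emph{tile}. The images of $\mu$ and $\nu$ under $t\mapsto A+t$ and $t\mapsto-A+t$ add up to a measure $m$ on the set of tiles, and
\begin{equation}\label{weakm}
\int\1_T(x)\,dm(T)=1\ \text{ a.e.},\qquad m(\{A\})=1.
\end{equation}
The tiles meeting any bounded set have finite total measure. We refer to $m(\{T\})$ as the \emph{weight} of $T$. If $T_0$ has weight one, then integration of \eqref{weakm} over $T_0$ shows that $m$-almost every other tile has interior disjoint from $T_0$.

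\section{Proof of Theorem \ref{thm3}}\label{sechad}

\subsection{}
Let $d-r$ be even, and suppose that $H=H_\Phi(A)\neq0$ for some $r$-flag $\Phi$. After a linear change of variables, $\Phi$ is the flag of Theorem \ref{thmLL}. Apply that theorem with $\eta=|H|/12$, and let
\[
v=(0,\dots,0,\delta^{d-r-1},\dots,\delta,1),
\]
where the first $r$ coordinates are zero.

The measure $\mu_{A,\Phi}$ is carried by finitely many faces perpendicular to $v$. So $t\mapsto\widehat\mu_{A,\Phi}(tv)$ is a trigonometric polynomial with value $H$ at $t=0$. By almost periodicity there is a relatively dense set $S\subset\R$ such that
\[
|\widehat\mu_{A,\Phi}((t-t')v)-H|<\eta,\qquad t,t'\in S .
\]
Choose $\rho>0$ so that $\widehat\mu_{A,\Phi}$ varies by less than $\eta$ over distances less than $2\rho$. Let $E$ be the union of the open balls of radius $\rho$ centered at the points $tv$, $t\in S$.

The set $E-E$ lies within a bounded distance of the line $\R v$. Hence there is $R_1$ such that all its points with $|\xi|\geq R_1$ satisfy \eqref{cone}. For these points
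\begin{equation}\label{approx}
|F(\xi)\,b(\xi)-H|<|H|/4,\qquad b(\xi)=\prod_{j=r+1}^d(-2\pi i\xi_j).
\end{equation}
Since $d-r$ is even, $b(\xi)$ is real.

\subsection{}
Take a real-orthogonal family with at least $|A|R^d$ frequencies in $Q_R$, and put $E_R=E\cap Q_R$. For large $R$ we have $|E_R|\geq cR$. The number of frequencies in $E_R+\tau$ has integral at least $|A|R^d|E_R|$ over $\tau\in Q_{2R}$. So some translate of $E$ contains at least $c'R$ frequencies.

Each unit cube contains a bounded number of them. Thus, for large $R$, this translate contains three frequencies $\lam_1,\lam_2,\lam_3$ at mutual distances at least $R_1$.

Let $z_{jk}=\theta_j\overline{\theta_k}$. We multiply \eqref{ro} by the real number $b(\lam_k-\lam_j)$ and use \eqref{approx}. This gives $|\Re z_{jk}|<1/4$ for $j\neq k$. But $z_{13}=z_{12}z_{23}$, so
\[
|\Re z_{13}|>\tfrac{15}{16}-\tfrac1{16},
\]
a contradiction. The first assertion of the theorem is proved.

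\subsection{}
We turn to the dissection. We first construct a polytope $B\subset A$ with
\begin{equation}\label{half}
H_\Phi(B)=\tfrac12H_\Phi(A)\quad\text{for every flag }\Phi.
\end{equation}

Fix $r$ with $1\leq r\leq d-1$ and $d-r$ odd. The matrix $(s^k)_{1\leq s,k\leq d-1}$ is invertible. So there are integers $n_1,\dots,n_{d-1}$ such that $\sum_sn_ss^k=0$ for $k\neq r$, while $\sum_sn_ss^r=\gamma>0$. For a large integer $n$, define $t>0$ by $n\gamma t^r=1/2$.

Let $B_r$ be a disjoint union consisting, for each $s$, of $n|n_s|$ translates of the set $\operatorname{sign}(n_s)\,st\,A$. By \eqref{homog}, $H_\Phi(B_r)=\frac12H_\Phi(A)$ for $r$-flags, and $H_\Phi(B_r)=0$ for the other flags of odd codimension. For flags of even codimension $H_\Phi(B_r)=0$ as well, since $H_\Phi(A)=0$.

The set $B_r$ has $O(n)$ pieces of diameter $O(t)$, and $nt^d\to0$ because $r<d$. So for large $n$ it can be placed inside any prescribed cube. We place the sets $B_r$ in disjoint cubes inside $A$. Their union $B$ satisfies \eqref{half}.

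Now remove $B$ from $A$, and add a translate of $-B$ which is disjoint from $A$. By \eqref{homog} and \eqref{half}, all Hadwiger functionals of the new polytope vanish. By Theorem \ref{thmJT} it is equidecomposable with a cube by translations. \qed

\section{Proof of Theorem \ref{thm2}}\label{secconvex}

\subsection{}
Part (i) follows from Theorem \ref{thmweak} and the next lemma.

\begin{lem}\label{lempoly}
A convex body $A$ satisfying \eqref{weakm} is a polytope.
\end{lem}

\begin{proof}
We may assume that the origin is an interior point of $A$. For a Borel set $\omega\subset\partial A$, let $\sigma(\omega)$ be the volume of $\{sx:x\in\omega,\ 0\leq s\leq1\}$. For a tile $T$ let
\[
X_\eps(T)=\{x\in\partial A:\ sx\in T\text{ for some }1\leq s\leq1+\eps\}.
\]
Integrate \eqref{weakm} over $\{sx:x\in\omega,\ 1<s<1+\eps\}$ and divide by $(1+\eps)^d-1$. We get
\[
\sigma(\omega)\leq\int_{T\neq A}\sigma(\omega\cap X_\eps(T))\,dm(T).
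\]
The sets $X_\eps(T)$ decrease to $T\cap\partial A$ as $\eps\to0$. By dominated convergence,
\begin{equation}\label{contact}
\sigma(\omega)\leq\int_{T\neq A}\sigma(\omega\cap T)\,dm(T).
\end{equation}

For almost every $T\neq A$, the set $T\cap A$ is a convex subset of $\partial A$. It is either $\sigma$-null or contained in a unique facet, by which we mean a face of dimension $d-1$. There are at most countably many facets. Applying \eqref{contact} to the complement of their union, we see that they cover $\sigma$-almost all of $\partial A$.

Next apply \eqref{contact} to a facet $G$. It shows that the tiles $T\neq A$ with $\sigma(G\cap T)>0$ have total measure at least one. For distinct facets these collections of tiles are disjoint, up to null sets, and all these tiles meet $A$. So there are only finitely many facets. Their union is closed and has full measure in $\partial A$, hence equals $\partial A$.
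\end{proof}

\subsection{}
Suppose that $A$ is centrally symmetric and cosine spectral. Then $-A$ is a translate of $A$, and \eqref{weak} shows that $\1_A*\mu'=\1_{\R^d\setminus A}$ a.e.\ for a positive, locally finite measure $\mu'$. By a theorem of Kolountzakis, Lev and Matolcsi \cite{KLM23}, a convex body with this property tiles by translations. Conversely, a convex body which tiles by translations also tiles with a lattice \cite{Ven54,McM80}, and Lemma \ref{lemsuff} applies. This proves (ii).

\subsection{}
For (iii), let $G$ be a facet of the polytope $A$ which is not parallel to another facet. Consider a $(d-2)$-flag $\Phi$ with $V_{d-1}$ parallel to $G$. Up to sign, $H_\Phi(A)$ is the difference between the $(d-2)$-volumes of the two faces of $G$ cut out by its supporting planes parallel to $V_{d-2}$. By Theorem \ref{thm3} this difference is zero for every choice of $V_{d-2}$. Minkowski's uniqueness theorem then shows that $-G$ is a translate of $G$.

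If no two facets were parallel, all facets would be centrally symmetric. By Alexandrov's theorem, a convex polytope of dimension $d\geq3$ with this property is centrally symmetric, and so it does have parallel facets. (See \cite{Gru07} for the theorems of Minkowski and Alexandrov.) \qed

\section{Proof of Theorem \ref{thm1}}\label{secplane}

\subsection{}
We first show that (iii) implies (i) and (ii), by the classical construction. Each polygon in (iii) can be regarded as a possibly degenerate hexagon $v_1\dots v_6$ with $v_2-v_1=v_4-v_5$. For a triangle or a quadrilateral, take $v_1=v_2$ and $v_4=v_5$ to be the ends of a side or of a diagonal, respectively. For a pentagon, take $[v_4,v_5]$ to be the shorter of the parallel sides, and $[v_1,v_2]$ a part of the longer one.

Let $\tau=v_4-v_2$. The tiles $A+\Z\tau$ fill a strip bounded by two $\tau$-periodic polygonal lines. One line is symmetric under $x\mapsto c-x$, where $c=v_2+v_3$. The other is symmetric under $x\mapsto c'-x$, where $c'=v_5+v_6$. Reflecting the strip repeatedly, we find that $A$ and $c-A$ together tile with the lattice generated by $\tau$ and $c-c'$. This gives (ii), and Lemma \ref{lemsuff} gives (i).

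Each of (i) and (ii) implies \eqref{weakm}. For (i) this is Theorem \ref{thmweak}. For (ii), translate and reflect the tiling so that $A$ is one of its tiles, and use the counting measure. By Lemma \ref{lempoly}, it remains to prove that \emph{a convex polygon $A$ satisfying \eqref{weakm} is as in} (iii). Let $n$ be the number of its sides.

\subsection{}
At a point $x$, the tangent cone of a tile containing $x$ is a corner, a half-plane or the whole plane. Only finitely many cones can occur. Define the weight of a cone $C$ at $x$ to be the measure of the set of tiles with that tangent cone at $x$. Only finitely many tiles have a vertex at $x$. So the weight of a corner is carried by individual tiles of positive weight.

A \emph{wheel} at $x$ is a partition of the plane into cones of positive weight, listed clockwise.

\begin{lem}\label{lemwheel}
Let $T_0$ be a tile of weight one, let $x\in\partial T_0$, and let $C_0$ be the tangent cone of $T_0$ at $x$. Then every cone of positive weight at $x$ belongs to a wheel containing $C_0$. Moreover, the cones adjacent to $C_0$ along either of its boundary rays have total weight one.
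\end{lem}

\begin{proof}
Dilate \eqref{weakm} about $x$ and use dominated convergence. It follows that the indicator functions of the cones, multiplied by their weights, add up to one a.e. Thus $C_0$ has weight one, and the other cones of positive weight do not overlap it.

Also, for any ray, the cones that begin there have the same total weight as the cones that end there. This gives the second assertion. It also allows us to move from any cone of positive weight to an adjacent one, in either direction. Since none of these cones overlaps $C_0$, we reach $C_0$ exactly, from both sides.
\end{proof}

\subsection{}
Orient $\partial A$ counterclockwise. Each corner of $A$ then has an incoming side, an outgoing side, and an exterior angle $\beta\in(0,\pi)$.

Consider a wheel with $k\geq1$ corners and $h$ half-planes. Realize each corner by a tile of positive weight, using $T_0$ for $C_0$, and identify it with the corresponding corner of $A$. Point reflections preserve the orientation of the plane. So, after the half-planes are deleted, the outgoing side of each corner is parallel to the incoming side of the next one. The exterior angles therefore add up to $w\pi$ for a positive integer $w$. Since the angles of the wheel add up to $2\pi$,
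\begin{equation}\label{count}
k+h=w+2 .
\end{equation}

Suppose that $A$ has no parallel sides. Then each corner in the wheel is followed by the next corner of $A$. Hence $k=sn$ and $w=2s$ for some $s\geq1$. There is a wheel at each vertex of $A$, so \eqref{count} gives $n\leq4$, and (iii) holds.

\subsection{}
Assume from now on that $A$ has $j\geq1$ pairs of parallel sides. Their directions divide the circle $\R/\pi\Z$ into $j$ arcs. The $2j$ sides in these pairs divide the corners of $A$ into $2j$ \emph{chains} of consecutive corners. As we go around $A$, the direction of the sides goes twice around $\R/\pi\Z$, so each arc is swept by exactly two chains. Let $a_g\geq b_g\geq1$ be the numbers of corners in the two chains of the arc $g$.

A \emph{loop} is a choice of one chain for each arc. The exterior angles of a loop add up to $\pi$, so a loop has at least two corners.

Within a chain, the next corner of a wheel is forced. The corners of a wheel therefore form $w$ loops. If one of these loops has $k_1$ corners, then $k\geq k_1+2(w-1)$, and \eqref{count} gives
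\[
k_1+w+h\leq4 .
\]
We draw two conclusions.
\begin{enumerate}
\item[(a)] Every corner of $A$ belongs to a loop with at most three corners.
\item[(b)] Suppose that every loop containing a given corner has at least three corners. Then any wheel containing this corner consists of exactly three corners, which form a loop, and has no half-plane.
\end{enumerate}

By (a), $a_g+\sum_{g'\neq g}b_{g'}\leq3$ for each $g$. Hence $j\leq3$, and in each case $n=\sum_g(a_g+b_g)\leq6$. If $n\leq5$, then (iii) holds.

Let $n=6$. If $j=1$, then $a_1=b_1=3$. If $j=3$, then all chains have one corner. If $j=2$, then $a_1+b_2=a_2+b_1=3$. So either every loop has three corners, or
\begin{equation}\label{except}
j=2,\qquad a_1=a_2=2,\qquad b_1=b_2=1 .
\end{equation}

\subsection{}
Suppose that every loop has three corners. The corners between two parallel sides form a loop, so parallel sides are opposite. We must show that some pair of them have equal length. Assume the contrary. By (b), no wheel contains both a corner and a half-plane.

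Let $T_0$ be a tile of weight one, let $G$ be one of its sides, and let $x$ be an endpoint of $G$. By Lemma \ref{lemwheel}, the cones adjacent to $T_0$ along $G$ at $x$ are corners, of total weight one. Let $T$ be a tile of positive weight which realizes one of them. It has a side $G'$ that starts at $x$ and runs along $G$.

If $G'$ were shorter than $G$, then at the other endpoint of $G'$ we would have a corner of $T$ and a half-plane of $T_0$. If $G'$ were longer, then at the other endpoint of $G$ we would have a corner of $T_0$ and a half-plane of $T$. By Lemma \ref{lemwheel}, either case produces a forbidden wheel. So $G'=G$.

By our assumption, $G$ and $G'$ are copies of the same side of $A$. As $T$ and $T_0$ lie on opposite sides of it, $T$ is the reflection of $T_0$ in the midpoint of $G$. This determines $T$, so $T$ has weight one.

Apply this three times around a vertex of $A$, where the wheel has three corners. We find that a composition of three point reflections maps $A$ to itself. Then $A$ is centrally symmetric, which contradicts our assumption. Hence (iii) holds.

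\subsection{}
It remains to exclude \eqref{except}. In this case the two long chains are adjacent. So the sides of $A$, in counterclockwise order, can be labeled
\[
U,\ X,\ W,\ U',\ W',\ Y,\qquad U\parallel U',\quad W\parallel W'.
\]
The side $U'$ joins the lines containing $W$ and $W'$, while $U$ lies strictly between these lines. Hence $U'$ is longer than $U$.

Both endpoints of $U$ are corners in long chains, so (b) applies to them. In particular, a wheel at the vertex $U\cap X$ of $A$ consists of the corners $U\cap X$, $X\cap W$ and $W\cap U'$. The last of these is realized by a tile of positive weight, whose copy of $U'$ starts at this vertex and runs along $U$.

As $U'$ is longer than $U$, this tile contributes a half-plane at the other endpoint $Y\cap U$. By Lemma \ref{lemwheel}, that half-plane lies in a wheel together with the corner $Y\cap U$ of $A$. This contradicts (b), and completes the proof. \qed

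\section{Remark}

The basis entered our arguments only through Theorem \ref{thmreal}, and Section \ref{sechad} used only that the density in that theorem is positive. So we have also proved the following.

\begin{thm}
Suppose that for some $D>0$ and arbitrarily large $R$ there are real-orthogonal families with at least $(D-o(1))R^d$ frequencies in $Q_R$. If $A$ is a polytope, then the conclusions of Theorem \ref{thm3} hold. If $A$ is a convex body and $D=2|A|$, then $A$ is a polytope, and for $d=2$ it tiles by translations and point reflections.
\end{thm}

We leave open whether a cosine spectral convex polytope in dimension $d\geq3$, without a center of symmetry, must tile by translations and point reflections. By Theorem \ref{thmweak}, it would suffice to show that \eqref{weak} implies the existence of such a tiling.

\begin{thebibliography}{KLM23}

\bibitem[Fug74]{Fug74} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem. J. Funct. Anal. 16 (1974).

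\bibitem[Gru07]{Gru07} P. M. Gruber, Convex and discrete geometry. Springer, 2007.

\bibitem[IKT03]{IKT03} A. Iosevich, N. Katz, T. Tao, The Fuglede spectral conjecture holds for convex planar domains. Math. Res. Lett. 10 (2003).

\bibitem[JT78]{JT78} B. Jessen, A. Thorup, The algebra of polytopes in affine spaces. Math. Scand. 43 (1978).

\bibitem[Kol00]{Kol00} M. N. Kolountzakis, Non-symmetric convex domains have no basis of exponentials. Illinois J. Math. 44 (2000).

\bibitem[KLM23]{KLM23} M. N. Kolountzakis, N. Lev, M. Matolcsi, Spectral sets and weak tiling. Sampl. Theory Signal Process. Data Anal. 21 (2023).

\bibitem[KP02]{KP02} M. N. Kolountzakis, M. Papadimitrakis, A class of non-convex polytopes that admit no orthonormal basis of exponentials. Illinois J. Math. 46 (2002).

\bibitem[LL19]{LL19} N. Lev, B. Liu, Spectrality of polytopes and equidecomposability by translations. arXiv, 2019.

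\bibitem[LM22]{LM22} N. Lev, M. Matolcsi, The Fuglede conjecture for convex domains is true in all dimensions. Acta Math. 228 (2022).

\bibitem[McM80]{McM80} P. McMullen, Convex bodies which tile space by translation. Mathematika 27 (1980).

\bibitem[Sah79]{Sah79} C.-H. Sah, Hilbert's third problem: scissors congruence. Pitman, 1979.

\bibitem[Sch80]{Sch80} D. Schattschneider, Will it tile? Try the Conway criterion! Math. Mag. 53 (1980).

\bibitem[Tao04]{Tao04} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions. Math. Res. Lett. 11 (2004).

\bibitem[Ven54]{Ven54} B. A. Venkov, On a class of Euclidean polyhedra. Vestnik Leningrad. Univ. 9 (1954).

\bibitem[Zha26]{Zha26} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two. arXiv:2607.15632.

\end{thebibliography}

\end{document}
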